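\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}
\newcommand{\db}{\bar\partial}

\begin{document}

\title{On B\"acklund Transformations and Bubbling\\ for the Generalized Weierstrass System}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We show that the B\"acklund transformation of the generalized Weierstrass system generates its bubbling. Consider a sequence of solutions with bounded energy and bounded boundary oscillation, whose normalized Hopf differentials have a nonzero limit. If umbilics do not collide, then near each blow-up point the sequence is exactly a finite B\"acklund transform of a smoothly convergent one. It is given by a determinant formula, and we find the least number of transformations. If umbilics collide, we find an invariant which decides whether a natural class of transformations can remove the bubbles. As an application we obtain a height estimate for the Sinh-Gordon equation and a curvature estimate for constant mean curvature surfaces, both with optimal constants in the exponents.
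\end{abstract}

\section{Introduction}

Surfaces of constant mean curvature occur in physics as soap films, as shapes of fluid membranes and as classical configurations of strings. Their Gauss maps solve the Euclidean sigma model. They are induced by the generalized Weierstrass (GW) system [1], whose Gauss equation is of Sinh-Gordon type. This equation has been studied both as an integrable system and as a problem in which energy can concentrate at points, a phenomenon known as bubbling.

On the integrable side, Bracken and Grundland [2] obtained for the GW system a linear spectral problem, a Darboux transformation and a B\"acklund transformation (BT) in Riccati form, together with families of multi-soliton solutions. Their pseudopotential is complex and their coefficients are singular at umbilics, so positivity of the new conformal factor is not automatic. Real transformations go back to Bianchi. They produce the multibubbletons of Sterling and Wente [3] and are equivalent to dressing by simple factors [4--6].

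On the analytic side, the basic estimates are those of Brezis and Merle [7]. For $\Delta U+\varrho(e^U-e^{-U})=0$ the two masses at a blow-up point are $4\pi N(N\pm1)$ [8--10], and clusters and towers of bubbles with $N\ge2$ exist [11, 12]. For singular sources and affine Toda systems the masses are described, up to integer corrections, by an affine Weyl group [13, 14]. Nie [15] has recently obtained exact Weyl orbits for Toda systems of finite type. These works determine masses or construct particular solutions. We know of no description of an arbitrary bubbling sequence of the Sinh-Gordon equation, and of no operation on its solutions which realizes the Weyl reflections.

The aim of this paper is to prove that the BT is such an operation. Thus the BT yields not only special families, as in [2], but locally \emph{every} bubbling sequence with fixed umbilics under the usual bounds. For a blow-up point with masses $4\pi N(N\pm1)$, exactly $N$ transformations are needed. It follows that $|U|\le 2N\ln(1/\varrho)+C$, where $2N$ cannot be improved. We also treat colliding umbilics, where an obstruction appears.

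The transformation itself is classical, and we claim no novelty for it or for the mass values. Our descent is modelled on the lowering of poles of Schr\"odinger potentials by Darboux transformations, due to Duistermaat and Gr\"unbaum [16]. Dressing with a pole tending to zero was studied by Bergvelt and Guest [17], and a link between blow-up of tori and the KdV hierarchy is given in [18].

Section 2 sets up the sequences and their invariants. In Section 3 we derive the BT in a form which is real and regular at umbilics. Section 4 contains the main theorem. Section 5 gives the height estimate and the multi-soliton and other examples which show that the results are sharp.

\section{Bounded sequences and local masses}

Let $h_1,h_2$ be holomorphic on a disc $B_\rho=\{|z|<\rho\}$, with $J=h_1h_2\not\equiv0$. We study smooth real solutions of
\begin{equation}
\partial\db u=b^2-a^2,\qquad a=|h_1|e^{u},\qquad b=|h_2|e^{-u}. \tag{2.1}
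\end{equation}
The \emph{energy} is $\int(a^2+b^2)\,dA$.

Consider solutions $u_n$ with $h_i=\varepsilon_nH_{i,n}$, where $\varepsilon_n>0$ and $H_{i,n}\to H_i\not\equiv0$ locally uniformly. We call the sequence \emph{bounded} if
\begin{equation}
\sup_n\int_{B_\rho}\left(a_n^2+b_n^2+|\partial u_n|\right)dA<\infty . \tag{2.2}
\end{equation}
By Green's formula, the usual hypotheses of bounded energy and bounded oscillation on the boundary imply (2.2) on every smaller disc. Throughout, we pass to subsequences and shrink the disc without changing notation.

Let $c_n$ be the mean of $u_n$, and put $v_n=u_n-c_n$ and $A_n^\pm=\varepsilon_ne^{\pm c_n}$. We may assume that $a_n^2\,dA$ and $b_n^2\,dA$ converge weakly. We denote the masses of their limits at the origin by $\pi k_1$ and $\pi k_2$. The following two lemmas are standard, and we include proofs for completeness.

\begin{lemma}
We have $A_n^\pm\to A^\pm\ge0$, and $v_n\to v$ smoothly outside the finite set $\Sigma$ of atoms of the limit measures. Put $a=A^+|H_1|e^v$ and $b=A^-|H_2|e^{-v}$. As $\rho\to0$,
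\begin{equation}
\rho\,(\partial v)(\rho z)\to\frac{k_2-k_1}{z},\qquad \rho^2a^2(\rho z)\to0,\qquad \rho^2b^2(\rho z)\to0 \tag{2.3}
\end{equation}
smoothly on compact subsets of $\mathbb C\setminus\{0\}$.
\end{lemma}

\begin{proof}
The $v_n$ are bounded in $W^{1,1}$. Jensen's inequality, on a disc where $H_1H_2\ne0$, bounds $A_n^\pm$.

Suppose the limit of $(a_n^2+b_n^2)\,dA$ has mass less than $\pi/4$ at a point. On a small disc about it, $\|\Delta v_n\|_{L^1}<\pi$ for large $n$. Write $v_n$ there as a harmonic function plus a function $f_n$ which vanishes on the boundary. The inequality [7, Theorem 1],
\[
\int\exp\left(3\pi|f_n|/\|\Delta f_n\|_{L^1}\right)dA\le C,
\]
bounds $e^{2|f_n|}$ in $L^{3/2}$. The harmonic part is bounded in $L^1$, hence locally bounded. Elliptic estimates now bound all derivatives of $v_n$. This proves the first assertion.

Next we note that for $g,f\in L^1$,
\begin{equation}
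\db g=\pi k\delta_0+f\quad\Longrightarrow\quad \rho g(\rho z)\to k/z\ \text{ in }L^1_{\rm loc}(\mathbb C). \tag{2.4}
\end{equation}
Indeed, $g-k/z$ is a holomorphic function plus the Cauchy transform of $f$. The $L^1(B_\rho)$ norm of that transform is at most $C\rho\int|f(\xi)|\min(1,\rho/|\xi|)\,dA=o(\rho)$.

Apply (2.4) to $g=\partial v$, with $k=k_2-k_1$. On any fixed annulus, $v(\rho z)$ solves an equation of type (2.1), with gradient bounded in $L^1$ and energy tending to zero. Its coefficients are constant multiples of functions converging to monomials. The first part of the proof therefore gives smooth convergence.
\end{proof}

We call the sequence \emph{regular} if $k_1=k_2=0$. In that case $v_n$, $a_n^2$ and $b_n^2$ converge smoothly near the origin.

Let $\alpha_i$ be the order of $H_i$ at $0$, and define
\begin{gather}
\mu_1=1+\alpha_1+2(k_2-k_1),\qquad \mu_2=1+\alpha_2+2(k_1-k_2),\notag\\
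L=\mu_1+\mu_2=2+\alpha_1+\alpha_2,\qquad \ell=\left\lceil \max(0,-\mu_1,-\mu_2)/L\right\rceil, \tag{2.5}\\
D=(1+\alpha_1)k_1+(1+\alpha_2)k_2-(k_1-k_2)^2=\tfrac12\sum_i(1+\alpha_i+\mu_i)k_i. \tag{2.6}
\end{gather}
We call $\ell$ the \emph{length} and $D$ the \emph{defect}. A sequence is \emph{reduced} if $\ell=0$, that is, if $\mu_1,\mu_2\ge0$. Regular sequences are reduced. By (2.3), as $z\to0$,
\begin{equation}
|H_1|e^v=|z|^{\mu_1-1+o(1)},\qquad |H_2|e^{-v}=|z|^{\mu_2-1+o(1)}. \tag{2.7}
\end{equation}

We say that \emph{zeros do not collide} if, in a fixed neighbourhood of $0$, each $H_{1,n}H_{2,n}$ vanishes at no more than one point.

\begin{lemma}
If zeros do not collide, then $D=0$.
\end{lemma}

\begin{proof}
Translate the zero, if there is one, to the origin. Then $zH_{i,n}'/H_{i,n}=\alpha_i+O(|z|)$ uniformly in $n$. Equation (2.1) gives the Pohozaev identity
\[
\db\left(z(\partial u)^2\right)+\partial\left(z(a^2+b^2)\right)=(1+zh_1'/h_1)a^2+(1+zh_2'/h_2)b^2 .
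\]
Integrate over $B_\rho$, and let first $n\to\infty$ and then $\rho\to0$. By (2.3) the left side tends to $\pi(k_1-k_2)^2$. The right side tends to $\pi\sum(1+\alpha_i)k_i$.
\end{proof}

The affine Weyl group is generated by the reflections
\[
\sigma_1(k_1,k_2)=(k_1+\mu_1,k_2),\qquad \sigma_2(k_1,k_2)=(k_1,k_2+\mu_2).
\]
Both preserve $D$. They act on $\mu_1$ by $\mu_1\mapsto-\mu_1$ and $\mu_1\mapsto2L-\mu_1$. Hence each changes $\ell$ by at most one, and $\sigma_i$ lowers $\ell$ by one when $\mu_i<0$.

\section{The generalized Weierstrass system}

The GW system is
\begin{equation}
\partial\psi_1=p\psi_2,\qquad \db\psi_2=-p\psi_1,\qquad p=|\psi_1|^2+|\psi_2|^2. \tag{3.1}
\end{equation}
When $p>0$ it induces a surface of mean curvature one with metric $4p^2\,dz\,d\bar z$. The current $J=\bar\psi_1\partial\psi_2-\psi_2\partial\bar\psi_1$ is holomorphic, its zeros are the umbilics, and $\partial\db\ln p=|J|^2/p^2-p^2$ [1, 2].

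This is (2.1) with $u=\ln p$, $h_1=1$ and $h_2=J$. If $J_n=\varepsilon_n^2Q_n$ with $Q_n\to Q\not\equiv0$, we use the equivalent choice $e^u=p/\varepsilon_n$, $H_{1,n}=1$, $H_{2,n}=Q_n$. Zeros of $h_1$ allow for branch points.

For each $\lambda\ne0$, equation (2.1) is the compatibility condition of the linear problem for $\Phi=(\chi,\eta)$,
\begin{equation}
\begin{aligned}
\partial\chi&=h_1\eta-\chi\,\partial u, &\qquad \db\chi&=-\lambda\bar h_2e^{-2u}\eta,\\
\partial\eta&=\lambda^{-1}h_2\chi+\eta\,\partial u, &\db\eta&=-\bar h_1e^{2u}\chi .
\end{aligned}\tag{3.2}
\end{equation}
This problem has the symmetry
\begin{equation}
(u,h_1,h_2,\chi,\eta)\mapsto(-u,h_2,h_1,\eta,\chi/\lambda). \tag{3.3}
\end{equation}

For solutions $\Phi_j$ with parameters $\lambda_j$ we put
\[
S_{jk}=\frac{e^u\chi_j\bar\chi_k+e^{-u}\eta_j\bar\eta_k}{1-\lambda_j\bar\lambda_k},\qquad
T_{jk}=\frac{e^u\chi_j\bar\chi_k+\lambda_j\bar\lambda_ke^{-u}\eta_j\bar\eta_k}{1-\lambda_j\bar\lambda_k}.
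\]
From the definitions and (3.2),
\begin{gather}
S_{jk}-T_{jk}=e^{-u}\eta_j\bar\eta_k,\qquad T_{jk}-\lambda_j\bar\lambda_kS_{jk}=e^u\chi_j\bar\chi_k, \tag{3.4}\\
\partial S_{jk}=\lambda_j^{-1}h_2e^{-u}\chi_j\bar\eta_k,\qquad \partial T_{jk}=h_1e^u\eta_j\bar\chi_k. \tag{3.5}
\end{gather}
The symmetry (3.3) sends $(S_{jk},T_{jk})$ to $(T_{jk}/(\lambda_j\bar\lambda_k),S_{jk})$.

Fix a nonzero solution $\Phi=\Phi_1$ with $\lambda=\lambda_1$ and $r=|\lambda|\in(0,1)$. Write $S=S_{11}$ and $T=T_{11}$. These functions are positive everywhere, and $r^2S\le T\le S$. Define
\begin{equation}
\hat u=u+w,\qquad w=\ln(rS/T),\qquad |w|\le\ln(1/r). \tag{3.6}
\end{equation}
Put $P=e^u|\chi|^2=T-r^2S$ and $R=e^{-u}|\eta|^2=S-T$. Then $\partial\db T=a^2(R-P)$, $|\partial T|^2=a^2PR$ and $(T+R)(T-P)=r^2S^2$. Together with (3.3), this gives
\begin{equation}
\partial\db\ln T=\hat a^2-a^2,\qquad \partial\db\ln S=\hat b^2-b^2, \tag{3.7}
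\end{equation}
where $\hat a=ae^w$ and $\hat b=be^{-w}$. Subtracting, we see that $\hat u$ solves (2.1) with the same $h_1,h_2$. We call (3.6) the BT with parameter $\lambda$.

Let $s=\partial\ln S$ and $t=\partial\ln T$. By (3.5) and (3.2),
\[
\partial S\,\partial T=\lambda^{-1}JPR,\qquad \partial^2T=(\partial\ln a^2)\,\partial T+\lambda^{-1}J(P-r^2R).
\]
Eliminating $P$ and $R$ and using (3.3), we obtain the identities on which Section 4 rests:
\begin{align}
st&=\lambda^{-1}J\left(1+r^2-re^w-re^{-w}\right), \tag{3.8}\\
\partial t+t^2-t\,\partial\ln a^2&=\lambda^{-1}J\left(1+r^2-2re^{w}\right), \tag{3.9}\\
\partial s+s^2-s\,\partial\ln b^2&=\lambda^{-1}J\left(1+r^2-2re^{-w}\right). \tag{3.10}
\end{align}
By (3.6), each bracket has modulus at most one.

The BT is inverted by a BT with the same parameter. To see this, put $\check\chi=e^{-u}\bar\eta/S$ and $\check\eta=-e^u\bar\chi/T$. Since $t\check\chi=h_1e^u\bar\chi(1/T-1/S)$, we find
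\[
\partial\check\chi=h_1\check\eta-\check\chi\,\partial\hat u,\qquad
\db\check\chi=\bar\lambda^{-1}\bar h_2e^{-u}\bar\chi\,T/S^2=-\lambda\bar h_2e^{-2\hat u}\check\eta .
\]
The other two equations of (3.2) for $\hat u$ follow from (3.3). This solution has $\check S=1/(rS)$ and $\check T=r/T$, so it transforms $\hat u$ into $u$.

Solutions with another parameter, $0<|\lambda_j|\le1$, are carried along by the Darboux transformation
\begin{equation}
\hat\chi_j=\chi_j-\frac{\lambda_jS_{j1}}{\lambda S}\,\chi,\qquad \hat\eta_j=\eta_j-\frac{T_{j1}}{T}\,\eta . \tag{3.11}
\end{equation}
Indeed, (3.4) gives $S_{j1}-ST_{j1}/T=e^{-u}\bar\eta\hat\eta_j$ and $T\chi_j-T_{j1}\chi=r^2S\hat\chi_j$. Hence
\begin{align*}
\partial\hat\eta_j&=(\partial u-t)\hat\eta_j+h_2\left(\frac{\chi_j}{\lambda_j}-\frac{T_{j1}\chi}{\lambda T}\right)=\lambda_j^{-1}h_2\hat\chi_j+\hat\eta_j\,\partial\hat u,\\
\db\hat\eta_j&=-\bar h_1e^{2u}\,\frac ST\left(\chi_j-\frac{T_{j1}}T\chi\right)=-\bar h_1e^{2\hat u}\hat\chi_j,
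\end{align*}
and (3.3) supplies the remaining equations. The linear map $\Phi_j\mapsto\hat\Phi_j$ has determinant $(1-\lambda_j/\lambda)/(1-\lambda_j\bar\lambda)$, so it is bijective for $\lambda_j\ne\lambda$.

Expanding with (3.4), we also have
\begin{align*}
re^{-\hat u}\hat\eta_j\overline{\hat\eta_k}&=e^{-u}\eta_j\bar\eta_k-S_{j1}S_{1k}/S+T_{j1}T_{1k}/T,\\
re^{\hat u}\hat\chi_j\overline{\hat\chi_k}&=e^u\chi_j\bar\chi_k+\lambda_j\bar\lambda_kS_{j1}S_{1k}/S-T_{j1}T_{1k}/T.
\end{align*}
Thus $r\hat S_{jk}=S_{jk}-S_{j1}S_{1k}/S$ and $r\hat T_{jk}=T_{jk}-T_{j1}T_{1k}/T$ are Schur complements. By induction, any $N$ successive BTs with distinct parameters produce
\begin{equation}
u+\ln\left(|\lambda_1\cdots\lambda_N|\,\frac{\det(S_{jk})_{j,k=1}^N}{\det(T_{jk})_{j,k=1}^N}\right), \tag{3.12}
\end{equation}
where $\Phi_1,\dots,\Phi_N$ solve (3.2) for the seed $u$.

The spinor of (3.1) is transformed in the same way. With $h_1=1$, the pair $\Phi_0=(\psi_1/p,\psi_2)$ solves (3.2) at $\lambda_0=1$. The two expansions above show that $\hat\psi_1=\sqrt r\,\hat p\,\hat\chi_0$ and $\hat\psi_2=\sqrt r\,\hat\eta_0$ satisfy $|\hat\psi_1|^2+|\hat\psi_2|^2=\hat p$, where $\hat p=e^{\hat u}$. They therefore solve (3.1).

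\section{Removal of bubbles}

A \emph{step} is a pair of bounded sequences $u_n,\hat u_n$ related by BTs with parameters $\lambda_n$. It is \emph{tame} if $\varepsilon_n^2/|\lambda_n|$ is bounded. Along a subsequence, every other step has $\varepsilon_n^2/|\lambda_n|\to\infty$. A \emph{chain} is a finite succession of steps. We work in a disc in which only the origin can be an atom or a zero of $H_1H_2$.

First we determine what a step can do to the masses.

\begin{proposition}
A tame step replaces $k=(k_1,k_2)$ by $k$, $\sigma_1k$ or $\sigma_2k$. If $\varepsilon_n^2/|\lambda_n|\to\infty$, then $(\hat\mu_1,\hat\mu_2)=(\mu_2,\mu_1)$ and $\alpha_1+\alpha_2$ is even. In every case $|\hat\ell-\ell|\le1$.
\end{proposition}

\begin{proof}
By Lemma 1, $s_n-t_n=\partial(\hat u_n-u_n)$ converges smoothly away from $0$.

Suppose the step is tame. Then the right sides of (3.8)--(3.10) are uniformly bounded. Since both $s_nt_n$ and $s_n-t_n$ are bounded on each circle about $0$, so are $s_n$ and $t_n$. By (3.7) and the Cauchy--Pompeiu formula, a subsequence of $t_n$ converges to a function $t$, in $L^1_{\rm loc}$ and smoothly away from $0$. The limit satisfies
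\[
\db t=\pi d_1\delta_0+\hat a^2-a^2,\qquad d_i=\hat k_i-k_i .
\]
From (2.3), (2.4) and interior estimates for $\db$ we get, as $z\to0$,
\begin{equation}
zt\to d_1,\qquad z^2\partial t\to-d_1. \tag{4.1}
\end{equation}
Likewise $zs\to d_2$ and $z^2\partial s\to-d_2$. Moreover $z(H_1'/H_1+2\partial v)\to\mu_1-1$ and $z(H_2'/H_2-2\partial v)\to\mu_2-1$. Multiply (3.8)--(3.10) by $z^2$, and let $n\to\infty$ and then $z\to0$. The result is
\[
d_1d_2=0,\qquad d_1(d_1-\mu_1)=0,\qquad d_2(d_2-\mu_2)=0,
\]
which is the first assertion.

Now suppose $\varepsilon_n^2/|\lambda_n|\to\infty$, and restrict to a circle about $0$. There $|J|e^w=\hat ab$ and $|J|e^{-w}=a\hat b$ are bounded. Hence each right side in (3.8)--(3.10) equals $\lambda^{-1}J(1+r^2)+O(1)$. By (3.8),
\[
|t_n|\to\infty,\qquad s_n/t_n\to1,\qquad \frac{\lambda_nt_n^2}{\varepsilon_n^2(1+|\lambda_n|^2)}\to H_1H_2 .
\]
So the winding number $\alpha_1+\alpha_2$ of $H_1H_2$ is even. Subtracting (3.10) from (3.9) and dividing by $t_n$ gives
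\[
2(t_n-s_n)-\partial\ln a_n^2+\partial\ln b_n^2\to0,
\]
that is, $\partial\ln\hat a_n^2-\partial\ln b_n^2\to0$. By (2.3), $\hat\mu_1=\mu_2$. Since $L$ is unchanged, $\hat\mu_2=\mu_1$ and $\hat\ell=\ell$.
\end{proof}

Secondly, we show that the reflection which lowers the length can always be realized.

\begin{proposition}
Let $u_n$ be bounded, let $\kappa\in\mathbb C\setminus\{0\}$, and put $\lambda_n=\varepsilon_n^2/\kappa$.

{\rm(i)} If $\varepsilon_n\to0$, then any BTs $\hat u_n$ with these parameters form a bounded sequence, and $\hat c_n=-c_n+O(1)$.

{\rm(ii)} If $\mu_i<0$, then $\varepsilon_n\to0$ and the BTs can be chosen so that $\hat k=\sigma_ik$.
\end{proposition}

\begin{proof}
(i) Put $\zeta=\varepsilon_n\eta$. With the index $n$ omitted, (3.2) becomes
\begin{equation}
\begin{aligned}
\partial\chi&=H_1\zeta-\chi\,\partial v, &\qquad \db\chi&=-\kappa^{-1}(A^-)^2\bar H_2e^{-2v}\zeta,\\
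\partial\zeta&=\kappa H_2\chi+\zeta\,\partial v, &\db\zeta&=-(A^+)^2\bar H_1e^{2v}\chi .
\end{aligned}\tag{4.2}
\end{equation}
The functions $S$ and $T$ are positive constant multiples of
\[
S^*=e^{-v}|\zeta|^2+(A^+)^2e^v|\chi|^2,\qquad T^*=e^v|\chi|^2+|\kappa|^{-2}(A^-)^2e^{-v}|\zeta|^2,
\]
and
\begin{equation}
\hat u=-c+v+\ln\frac{S^*}{|\kappa|T^*}. \tag{4.3}
\end{equation}

The coefficients of (4.2) converge smoothly on the punctured disc. Normalize $(\chi_n,\zeta_n)$ to be a unit vector at one point of it. A subsequence then converges there to a nowhere vanishing solution of the limit system.

If $A^+>0$, the limit $S^*$ is positive. If $A^+=0$, then $\zeta$ is holomorphic, and $\zeta\not\equiv0$, since otherwise $H_2\chi\equiv0$. So the zeros of $S^*$ in the punctured disc are isolated. The same argument applies to $T^*$.

Choose a circle about $0$ which avoids these zeros. Near it, $\ln S_n^*$ and $\ln T_n^*$ converge smoothly. By (3.7) and the divergence theorem, the energy of $\hat u_n$ inside the circle is bounded. By (4.3), $\hat u_n+c_n$ is bounded on the circle. Green's formula now gives (i).

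(ii) By (3.3) we may take $i=1$, so that $\mu_1<0$ and $\mu_2>L$. By (2.7), $|H_1|e^v$ is not square integrable. Hence $A^+=0$, and $\varepsilon_n^2=A_n^+A_n^-\to0$.

For a solution of the limit system put $Y=zH_1\zeta/\chi$. On the positive real axis $z=x$ we have $d/dx=\partial+\db$, and (4.2) gives
\[
x\frac{dY}{dx}=\left(1+\frac{zH_1'}{H_1}+2z\,\partial v\right)Y-\left(1-\frac{b^2}{\kappa H_1H_2}\right)Y^2+\kappa z^2H_1H_2 .
\]
By (2.7),
\begin{equation}
\frac{b}{|zH_1H_2|}\le x^{\mu_2-L+o(1)}\to0 . \tag{4.4}
\end{equation}
In the variable $\tau=-\ln x$ the equation therefore reads
\[
\frac{dY}{d\tau}=Y(Y-\mu_1)+o(1)\left(1+|Y|^2\right).
\]
On the circle $|Y-\mu_1|=|\mu_1|/2$ we have $\operatorname{Re}Y\le\mu_1/2<0$. So $|Y-\mu_1|$ is strictly decreasing at that circle when $\tau$ is large. Hence, for small $x_0$, the solution with $Y(x_0)=\mu_1$ satisfies $|Y-\mu_1|\le|\mu_1|/2$ on $(0,x_0]$.

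Give every $(\chi_n,\zeta_n)$ the corresponding initial value at $x_0$. By (i) we obtain a tame step. On $(0,x_0]$, equations (3.5) and (4.4) give
\[
zt=\frac{zH_1e^v\zeta\bar\chi}{T^*}=\frac{Y}{1+b^2|Y|^2/|\kappa zH_1H_2|^2}=Y+o(1).
\]
Thus $d_1\ne0$ by (4.1), and Proposition 1 forces $\hat k=\sigma_1k$.
\end{proof}

We can now state the main result.

\begin{theorem}
Let $u_n$ be a bounded sequence with length $\ell$ and defect $D$. Let $\kappa_1,\dots,\kappa_\ell$ be any distinct nonzero complex numbers. Along a subsequence, and on a fixed disc about the origin, the following hold.

{\rm(a)} There is a reduced bounded sequence $u_n^0$ such that $u_n$ is exactly its $\ell$-fold BT {\rm(3.12)} with parameters $\lambda_j=\varepsilon_n^2/\kappa_j$. Among all sequences joined to $u_n$ by tame chains, $u_n^0$ has the least $k_1$ and the least $k_2$.

{\rm(b)} We have $D\ge0$, and $u_n^0$ is regular if and only if $D=0$. In particular, $u_n^0$ is regular whenever zeros do not collide.

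{\rm(c)} Every chain from $u_n$ to a reduced sequence, in particular to a regular one, has at least $\ell$ steps, whatever its parameters.

{\rm(d)} If $D>0$, no tame chain leads from $u_n$ to a regular sequence. If in addition $\alpha_1+\alpha_2$ is odd, no chain at all does so.
\end{theorem}

\begin{proof}
Apply Proposition 2(ii) with $\kappa=\kappa_\ell,\dots,\kappa_1$ in turn. Each step lowers the length by one, so we arrive at a reduced sequence $u_n^0$. Inverting the steps as in Section 3 gives (3.12).

Tame steps preserve $D$ and move $\mu_1$ within one orbit of the reflections in $0$ and $L$. This orbit meets $[0,L]$ exactly once. Moreover $\mu_1$ and $D$ determine $k$, because adding $(c,c)$ to $k$ adds $Lc$ to $D$. Hence all reduced sequences joined to $u_n$ by tame chains have the same masses. Any other sequence so joined reaches these masses by steps which only decrease $k_1$ or $k_2$. This proves (a).

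For $u_n^0$, the coefficients $1+\alpha_i+\mu_i$ in (2.6) are positive and the masses are nonnegative. So $D\ge0$, with equality exactly when both masses vanish. Together with Lemma 2, this proves (b).

Finally, (c) and (d) follow from Proposition 1, since regular sequences have $D=0$.
\end{proof}

When $u_n^0$ is regular, the coefficients of (4.2) for $u_n^0$ converge smoothly across the origin, and so do its normalized solutions. All the singular behaviour of $u_n$ then comes from the algebraic expression (3.12). Conversely, by Propositions 1 and 2, every such expression with a regular seed and $\varepsilon_n\to0$ is a bounded sequence with $D=0$.

\section{Multi-soliton solutions and height estimates}

Suppose $D=0$. Then $k$ lies in the orbit of $(0,0)$, so the $\mu_i$ are integers. The step from length $j$ to length $j-1$ lowers $k_1+k_2$ by an integer greater than $(j-1)L$, hence by at least $2j-1$. Thus
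\begin{equation}
k_1+k_2\ge\ell^2 . \tag{5.1}
\end{equation}
For $\alpha_1=\alpha_2=0$ we have $|k_1-k_2|=\ell$, and equality holds in (5.1). This recovers the known masses $\pi\ell(\ell\pm1)/2$ of [9]. We now use (5.1) to obtain a statement about individual solutions.

\begin{corollary}
Fix holomorphic functions $H_1,H_2\not\equiv0$ on $B_1$, an integer $N\ge0$, numbers $M$ and $E<\pi(N+1)^2$, and a compact set $K\subset B_1$. There are $\rho,C>0$ with the following property. Let $u\in C(\bar B_1)$ solve {\rm(2.1)} with $h_i=\varepsilon H_i$ and $0<\varepsilon\le1$. Assume that its energy is at most $E$, and that $|u-c|\le M$ on $\partial B_1$ for some constant $c$.

Then on each disc of radius $\rho$ centred in $K$, the function $u$ is obtained by at most $N$ BTs from a solution $u^0$ with $a^0+b^0+|\partial u^0|\le C$. Moreover,
\begin{equation}
\sup_K|u|\le|c|+2N\ln(1/\varepsilon)+C,\qquad \sup_K(a+b)\le C\varepsilon^{-2N}. \tag{5.2}
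\end{equation}
\end{corollary}

\begin{proof}
Otherwise there are solutions $u_n$ and points $z_n\to z_*\in K$ at which a conclusion fails with $\rho=1/n$ and $C=n$. The sequence is bounded near $z_*$, and its means differ from the constants $c$ by $O(1)$. The $H_i$ are fixed, so zeros do not collide at $z_*$.

By the theorem and (5.1), near $z_*$ the function $u_n$ is an $\ell$-fold BT of a regular sequence $u_n^0$, with $\ell\le N$ and $\lambda_j=\varepsilon_n^2/j$. Proposition 2(i) gives $u_n^0=(-1)^\ell c_n+O(1)$. By (3.6), $|u_n-u_n^0|\le2\ell\ln(1/\varepsilon_n)+\ln\ell!$. Hence all the conclusions hold near $z_*$ with fixed constants, a contradiction.
\end{proof}

Take $H_1=H_2=1$ and $c=0$, and put $U=2u$ and $\varrho=8\varepsilon^2$. The first inequality in (5.2) is then the estimate announced in the Introduction.

The second has a geometric meaning. The surface has $J=\varepsilon^2$ and principal curvatures $1\pm b^2/J$. Its energy is one eighth of the integral of the squared norm of the second fundamental form. So if that integral is at most $8E$, and $\ln p$ has boundary oscillation at most $2M$, the principal curvatures on $K$ are bounded by $CJ^{-2N-1}$.

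The following examples show that the results are sharp.

\medskip
1. Let $H_1=H_2=1$ and $\varepsilon\to0$, and start from the cylinder $u=0$. Apply $N$ BTs with $\lambda=\varepsilon^2$, each time choosing $\chi(0)=0$. Then $T=r^2S$ at the origin, so the resulting multi-soliton solution has
\[
u(0)=2N\ln(1/\varepsilon).
\]
By Proposition 2 these solutions form a bounded sequence with bounded means, and by Proposition 1 its length is at most $N$. Given $E>\pi N^2$, choose a small disc on which the energy is eventually below $E$ and whose boundary avoids $\Sigma$. Rescaling it to $B_1$ shows that the coefficient $2N$ in the first inequality of (5.2) cannot be lowered.

\medskip
2. Start instead from the solution $u=u(\operatorname{Re}z)$ with $a(0)=1$ and $u'(0)=0$, which describes a Delaunay surface. The first integral $(u')^2/4+a^2+b^2=1+\varepsilon^4$ shows that the sequence is regular. The same $N$ BTs give $a(0)=\varepsilon^{-2N}$. So the exponent in the second inequality of (5.2) is optimal for $E>\pi N^2$. By (3.3), so is the exponent in the curvature bound.

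\medskip
3. We next construct sequences with $D>0$. Put
\[
H_{1,n}=z^2-1/n,\qquad H_{2,n}=1,\qquad G=|z|^2+|z^2+1/n|^2 .
\]
The function $v=-\ln G$ solves $\partial\db v=-|H_{1,n}|^2e^{2v}$. It corresponds to the map $z+1/(nz)$ of the sigma model.

Fix $n$. Dirichlet eigenvalues decrease strictly as a disc grows, so the linearized Dirichlet problem is nondegenerate on some disc of radius between $1$ and $2$. The implicit function theorem gives solutions $v_\varepsilon$ of
\[
\partial\db v_\varepsilon=\varepsilon^4e^{-2v_\varepsilon}-|H_{1,n}|^2e^{2v_\varepsilon}
\]
which tend smoothly to $v$ as $\varepsilon\to0$. Then $u=v_\varepsilon-\ln\varepsilon$ solves (2.1).

If $\varepsilon_n\to0$ fast enough, we obtain a bounded sequence with $k=(1,0)$, $\alpha=(2,0)$ and $D=2$. No tame chain removes its bubble. The same construction with $H_{2,n}=z$ gives $D=2$ and $\alpha_1+\alpha_2=3$, and then no chain removes it. By (3.3), the colliding zeros can be taken to be umbilics of immersed surfaces.

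\medskip
4. The word ``tame'' cannot be dropped from the first sentence of part (d). In Example 3 with $H_{2,n}=1$, take $\lambda=\varepsilon^2/n^2$. Use (4.2) with $\kappa=n^2$, $c=-\ln\varepsilon$, $A^+=1$ and $A^-=\varepsilon^2$. For fixed $n$, its limit as $\varepsilon\to0$ has the solution
\[
\chi=e^{nz^2/2},\qquad \zeta=n\chi\,\frac{\bar z+z(\bar z^2+1/n)}{G},
\]
as substitution shows. For this solution $T^*=|\chi|^2/G$ and $S^*=n^2|\chi|^2(1+|z|^2)$.

By (4.3), the BTs with the same initial values satisfy $\hat u-\ln\varepsilon\to\ln(1+|z|^2)$ smoothly. Hence, if $\varepsilon_n\to0$ fast enough, $\hat u_n$ is regular. A single non-tame step has removed a bubble with $D=2$. In agreement with Proposition 1, $\mu$ changes from $(1,3)$ to $(3,1)$.

\section{Final remarks}

We have shown that the reflections which govern the local masses are realized on solutions by the BT. For fixed umbilics, the solutions of the GW system with bounded energy and boundary oscillation are therefore locally compact modulo boundedly many BTs. The proof needs no selection of bubbles and no classification of entire solutions. It uses only the identities (3.7)--(3.10) and the behaviour of the linear problem outside the blow-up point.

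Three questions remain open. The theorem is local, since the seed may bubble outside the smaller disc, and we do not know whether one chain suffices on a prescribed compact set. The lower bound (c) concerns chains whose intermediate sequences are bounded, and we have not excluded shorter ones through unbounded sequences. Finally, when $D>0$ and $\alpha_1+\alpha_2$ is even, Example 4 shows that non-tame steps can succeed, but we have no criterion for when they do.

\end{document}
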